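\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pG}{\pi^{G}}
\newcommand{\pP}{\pi^{PCA}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The sampling error of the reversible PCA\\ for a general pair interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai Pra, Scoppola and Scoppola introduced a Probabilistic Cellular Automaton which flips each spin with probability of order $\delta$. They proved that its stationary measure approaches the Gibbs measure in total variation if $\delta^2|V|\to0$ and correlations decay fast enough. We replace this sufficient condition by two-sided estimates. For every summable pair interaction $J$, at every temperature, convergence requires $\delta^2\sum_{i,j}J_{ij}^2\to0$. This condition is also sufficient under a modified logarithmic Sobolev inequality, and so in the whole Dobrushin region. For every ferromagnet, with no assumption on range, geometry or temperature, the error is equivalent to that of raising the temperature by a relative amount of order $\delta$. In particular $\delta^2|V|\to0$ suffices for ferromagnets outside a set of temperatures of vanishing measure. This fails for interactions of both signs: we give a periodic finite range model for which, at all low temperatures, convergence requires $\delta|V|\to0$.
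\end{abstract}

\tableofcontents

\section{Introduction}

A Probabilistic Cellular Automaton (PCA) on $\{-1,1\}^V$ is a Markov chain which refreshes all spins at once, independently given the current configuration. Such chains suit parallel hardware, but their invariant measure is hard to prescribe. For instance, the two-dimensional Ising model is not the reversible measure of any PCA with positive rates \cite{KV}.

Dai Pra, Scoppola and Scoppola \cite{DSS} proposed to sample approximately instead. To a Gibbs measure $\pG$ with pair interaction $J$ they associate a reversible PCA in which an inertial term keeps the flip probabilities of order $\delta$. Their main theorem states that its stationary measure $\pP$ approaches $\pG$ in total variation under two hypotheses:
\begin{itemize}
\item[(a)] $\delta^2|V|\to0$;
\item[(b)] a certain sum of local functions has variance $O(|V|)$, under $\pP$ and under a second perturbation of $\pG$, uniformly in small $\delta$.
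\end{itemize}
They verify (b) under Dobrushin's condition and raise the problem of weakening that condition. For the Curie--Weiss model they argue, partly heuristically, that (a) is far from necessary at high temperature.

Procacci, Scoppola and Scoppola \cite{PSS} later proved by a cluster expansion that (a) suffices for the nearest neighbor Ising model on $\Z^2$ at sufficiently low temperature. The same chain is used in optimization, and its mixing and annealing properties are studied in \cite{FHK}. It is also the discrete Langevin sampler of \cite{ZLL} for a quadratic Hamiltonian.

In this paper we ask what the correct form of (a) is, and whether (b) can be dropped. We work in the generality of \cite{DSS} and obtain three answers. First, the volume in (a) should be replaced by $\sum_{i,j}J_{ij}^2$. The resulting condition is always necessary, and it is sufficient at high temperature (Theorem \ref{t1}). Second, for ferromagnets the error can be determined with no hypothesis like (b): it is governed by the specific heat (Theorem \ref{t2}). Third, for general signs (b) cannot be dropped, even after discarding a null set of temperatures (Theorem \ref{t3}).

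The proofs use several known ideas. The lower bound in Theorem \ref{t1} rests on a pseudo-likelihood score, as in \cite{Ch,BM}. The Frobenius norm is familiar in the comparison of two pair interaction measures \cite{BM,DKY}, although $\pP$ is in general not such a measure. The upper bound uses the Herbst argument for a self-bounded function \cite{AMS}. For ferromagnets we use duplicated variables \cite{Gi,Le74} and the random-cluster representation \cite{Gr}. Controlling even correlations by pair correlations goes back to \cite{Le77}, and trading one parameter for another by local comparisons is in the spirit of \cite{AG}.

\subsection{Definitions}

Let $V$ be a finite set and $J=(J_{ij})_{i,j\in V}$ a symmetric matrix with zero diagonal and
\begin{equation}\label{sum}
\max_i\sum_j|J_{ij}|\le\bar J .
\end{equation}
The matrix may depend on $V$, while $\bar J$ is fixed. Unless otherwise stated, $c$, $C$ and $\delta_0\le1$ are positive constants depending only on $\bar J$, and $u\asymp v$ means $cv\le u\le Cv$. We put $\|J\|_2^2=\sum_{i,j}J_{ij}^2$ and, for $\s\in\{-1,1\}^V$,
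\[
H(\s)=-\sum_{i,j}J_{ij}\s_i\s_j,\qquad \pi_\beta(\s)=\frac{e^{-\beta H(\s)}}{Z_\beta},\qquad \pG=\pi_1 .
\]
The PCA of \cite{DSS} jumps from $\s$ to $\tau$ with probability proportional to $e^{-H(\s,\tau)}$, where
\[
H(\s,\tau)=-\sum_{i,j}J_{ij}\s_i\tau_j+q\sum_i(1-\s_i\tau_i),\qquad \delta=e^{-2q}.
\]
It is reversible for $\pP(\s)\propto\sum_\tau e^{-H(\s,\tau)}$. With
\[
A=2J,\qquad m_i=\sum_jA_{ij}\s_j,\qquad X_i=\s_im_i,\qquad \phi_i=e^{-X_i},
\]
the spin at $i$ flips with probability $\delta\phi_i/(1+\delta\phi_i)\asymp\delta$, and summing over $\tau$ gives
\begin{equation}\label{f}
\pP=\frac{f_\delta\,\pG}{\pG(f_\delta)},\qquad f_\delta=\prod_i(1+\delta\phi_i).
\end{equation}

We measure errors by the Bhattacharyya distance $\B(\nu,\pi)=-\log\sum_\s\sqrt{\nu(\s)\pi(\s)}$. It is related to total variation and to relative entropy by the standard inequalities
\begin{equation}\label{tv}
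1-e^{-\B}\le\|\nu-\pi\|_{TV}\le\sqrt{1-e^{-2\B}},\qquad 2\B(\nu,\pi)\le D(\nu\|\pi).
\end{equation}
So the total variation distance tends to $0$ if and only if $\B\to0$, and to $1$ if and only if $\B\to\infty$.

Finally, $\pG$ satisfies the \emph{modified logarithmic Sobolev inequality} with constant $\kappa\ge1$ if, for all $F>0$,
\begin{equation}\label{mlsi}
\pG(F\log F)-\pG(F)\log\pG(F)\le\kappa\sum_i\pG\big(\Cov_i(F,\log F)\big),
\end{equation}
where $\Cov_i$ is the covariance given all spins but $\s_i$. This holds with $\kappa$ independent of $V$ under the Dobrushin condition of \cite{DSS}, namely $\sup_{V,i}\sum_j\tanh(2|J_{ij}|)<1$; see \cite{Ma,SS}. It also holds with $\kappa$ independent of $V$ under the spectral condition $\sup_V[\lambda_{\max}(A)-\lambda_{\min}(A)]<1$; see \cite[Theorem 12]{AJ}.

\subsection{Results}

Our first result concerns interactions of arbitrary sign.

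\begin{theorem}\label{t1}
\begin{itemize}
\item[(i)] For every $J$ satisfying \eqref{sum} and every $\delta\le\delta_0$,
\[
\B(\pP,\pG)\ge c\,\delta^2\|J\|_2^2 .
\]
\item[(ii)] If moreover \eqref{mlsi} holds and $\delta\le\delta_0/\kappa$, then
\[
\B(\pP,\pG)\le C\kappa^2\delta^2\|J\|_2^2 .
\]
\end{itemize}
Hence, for $\kappa$ bounded and $\delta\le\delta_0/\kappa$, the distance $\|\pP-\pG\|_{TV}$ tends to $0$ if and only if $\delta\|J\|_2\to0$, and to $1$ if and only if $\delta\|J\|_2\to\infty$.
\end{theorem}

Since $\|J\|_2^2\le\bar J^2|V|$, part (ii) contains the result of \cite{DSS} in the Dobrushin region. For ferromagnets we can treat every temperature. Let
\begin{equation}\label{b}
b(t):=\B(\pi_{1-t},\pi_1)=\frac12\int_0^t\min(r,t-r)\Var_{\pi_{1-r}}(H)\,dr
\end{equation}
be the error made by lowering the inverse temperature from $1$ to $1-t$; the identity is a case of \eqref{exp} below. The function $b$ is nondecreasing and does not involve the PCA.

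\begin{theorem}\label{t2}
Let $J_{ij}\ge0$ satisfy \eqref{sum}. There are $c_1,C_1,\delta_0>0$, depending only on $\bar J$ and with $C_1\delta_0\le1/2$, such that for all $\delta\le\delta_0$
\[
b(c_1\delta)\le\B(\pP,\pG)\le C_1\,b(C_1\delta).
\]
In particular $\|\pP-\pG\|_{TV}\to0$ if $\|\pi_{1-C_1\delta}-\pi_1\|_{TV}\to0$, and only if $\|\pi_{1-c_1\delta}-\pi_1\|_{TV}\to0$.
\end{theorem}

\begin{corollary}\label{cor}
Let $J_{ij}\ge0$ satisfy \eqref{sum}, and let $\delta\le\delta_0$.
\begin{itemize}
\item[(i)] If $\pP_{\beta J}$ and $\pG_{\beta J}$ denote the two measures for the interaction $\beta J$, then
\[
\int_0^1\|\pP_{\beta J}-\pG_{\beta J}\|_{TV}^2\,d\beta\le C\delta^2|V| .
\]
\item[(ii)] With $G_{ij}=\pG(\s_i\s_j)$, we have $\|\pP-\pG\|_{TV}^2\le C\delta^2\tr(JGJG)$.
\item[(iii)] Let $v_V>0$. Suppose that $\Var_{\pi_\beta}(H)/v_V$ stays between two positive constants, for all $V$ and $0\le1-\beta\le\min(1/2,v_V^{-1/2})$. Then $\|\pP-\pG\|_{TV}\to0$ if and only if $\delta^2v_V\to0$.
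\item[(iv)] Let $J$ be the restriction to growing cubes $V$ of a translation invariant irreducible interaction on $\Z^d$. Then, whatever the temperature, $\delta$ can be chosen so that $\delta|V|\to\infty$ and $\|\pP-\pG\|_{TV}\to0$.
\end{itemize}
\end{corollary}

By \eqref{f}, $1\le f_\delta\le e^{C\delta|V|}$. So $\delta|V|\to0$ gives convergence for every interaction, but in that regime most steps flip no spin at all. Our last result shows that no weaker condition works for all interactions.

\begin{theorem}\label{t3}
There are a periodic finite range interaction $J$ on $\Z^2$ and a sequence of rectangles $V$ with the following property. For every $\beta\ge1$ and every choice of $\delta=\delta(V)\to0$,
\[
\|\pP_{\beta J}-\pG_{\beta J}\|_{TV}\to0\quad\Longleftrightarrow\quad\delta|V|\to0 .
\]
\end{theorem}

\subsection{Discussion and open problems}

\begin{itemize}
\item[1-] {\bf Dense interactions}

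Take $J_{ij}=\pm\beta/(2k)$ on the edges of a $k$-regular graph, with $0<\beta<1$ and any signs. Dobrushin's condition holds, and by Theorem \ref{t1} the exact condition is $\delta^2|V|/k\to0$. The PCA may thus flip $o(\sqrt{k|V|})$ spins per step, against $o(\sqrt{|V|})$ under (a).

For the Curie--Weiss model $J_{ij}=\beta/(2|V|)$ with $0<\beta<1$, the condition is $\delta\to0$. For $\beta\ge1$, Laplace's method (cf.\ \cite{EN}) gives the hypothesis of Corollary \ref{cor}(iii) with $v_V=|V|$, so the condition is $\delta^2|V|\to0$. This covers the critical point, and it does not need the reflecting barrier used in \cite{DSS}.

\item[2-] {\bf Low and critical temperature}

Since $\bar J$ is arbitrary, Corollary \ref{cor}(i) covers any bounded range of inverse temperatures. The error exceeds $\varepsilon$ only on a set of $\beta$, depending on $V$, of measure at most $C\delta^2|V|/\varepsilon^2$. This includes the ordered phase of the chain with $J_{ij}\propto|i-j|^{-2}$, for part of which a condition of the form $\delta^2|V|^{1+\epsilon}\to0$ was anticipated in \cite{DSS}.

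Corollary \ref{cor}(ii) holds at each fixed temperature. As $\tr(JGJG)\le\bar J^2\sum_{i,j}G_{ij}^2$, condition (a) suffices whenever the bubble diagram is bounded. As $\tr(JGJG)\le\|G\|_{op}^2\|J\|_2^2$, the condition $\delta\|J\|_2\to0$ is necessary and sufficient whenever the susceptibility is bounded.

\item[3-] {\bf What is not proved}

The constants $c_1$ and $C_1$ do not match, so Theorem \ref{t2} locates the threshold in $\delta$ up to a constant factor. Making it explicit at a critical point requires the specific heat of the model as an input. For interactions of both signs at low temperature we have the necessary condition of Theorem \ref{t1}(i) and the obstruction of Theorem \ref{t3}, but no general criterion. We do not study mixing times.
\end{itemize}

\section{Proofs}

If $\rho_\theta\propto\rho_0e^{\theta g}$ and $\Lambda(\theta)=\log\rho_0(e^{\theta g})$, then $\Lambda''(\theta)=\Var_{\rho_\theta}(g)$, and therefore
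\begin{equation}\label{exp}
2\B(\rho_t,\rho_0)=\Lambda(t)+\Lambda(0)-2\Lambda(t/2)=\int_0^t\min(\theta,t-\theta)\Var_{\rho_\theta}(g)\,d\theta .
\end{equation}
We put $a=2\bar J$, so that $|m_i|=|X_i|\le a$. For $\gamma\in C^2[-a,a]$ we write $\|\gamma\|=\max(\|\gamma'\|_\infty,\|\gamma''\|_\infty)$.

\subsection{Local estimates}

Let $\partial_iu=\frac12(u|_{\s_i=1}-u|_{\s_i=-1})$. Let $|A|$ and $|m|$ be the entrywise absolute values of $A$ and $m$, and define
\[
\Gamma=I+|A|+|A|^2,\qquad p_i=(\Gamma|m|)_i+\Big(\sum_kA_{ik}^2\Big)^{1/2},\qquad R=\sum_im_i^2+\sum_{i,k}A_{ik}^2 .
\]
The matrix $\Gamma$ is symmetric with bounded row sums, so its operator norm is at most $C$. Hence, for every configuration,
\begin{equation}\label{p}
|m_i|\le p_i\le C,\qquad \sum_ip_i^2\le CR,\qquad \sum_i(\Gamma p)_i^2\le CR .
\end{equation}

\begin{lemma}\label{loc}
If $u=\sum_k\gamma(X_k)$, then $|\partial_iu|\le C\|\gamma\|p_i$ and $|\partial_j\partial_iu|\le C\|\gamma\|\Gamma_{ij}$.
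\end{lemma}

\begin{proof}
Flipping $\s_i$ sends $X_i$ to $-X_i$, which changes $\gamma(X_i)$ by at most $2\|\gamma\||m_i|$. For $k\ne i$ it sends $X_k$ to $X_k-2A_{ik}\s_i\s_k$, which changes $\gamma(X_k)$ by
\[
-2\gamma'(0)A_{ik}\s_i\s_k+O\big(\|\gamma\|\,|A_{ik}|\,(|m_k|+|A_{ik}|)\big).
\]
The leading terms add up to $-2\gamma'(0)X_i$, and the first bound follows. For the second, $\partial_i\partial_iu=0$. If $j\ne i$, then $|\partial_j\partial_i\gamma(X_k)|$ is at most $\|\gamma\||A_{ij}|$ for $k\in\{i,j\}$, and at most $\|\gamma\||A_{ik}||A_{jk}|$ otherwise.
\end{proof}

Put $g=\log f_\delta$, $d_i=\partial_ig$ and $\psi_i=-\partial_i\sum_k\phi_k$. Apply the lemma to $\gamma(X)=\log(1+\delta e^{-X})$, whose norm is at most $C\delta$, and to $\gamma(X)-\delta e^{-X}$, whose norm is at most $C\delta^2$. This gives
\begin{equation}\label{d}
|d_i|\le C\delta p_i,\qquad |\partial_jd_i|\le C\delta\,\Gamma_{ij},\qquad |d_i+\delta\psi_i|\le C\delta^2p_i .
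\end{equation}

\subsection{Proof of Theorem \ref{t1}}

\emph{Part (i).} We may assume $J\ne0$. Fix $\theta\in[0,1]$ and let $\rho\propto\pG e^{\theta g}$. By \eqref{exp} it is enough to prove
\begin{equation}\label{goal}
\Var_\rho(g)\ge c\,\delta^2\rho(R),
\end{equation}
because $R\ge4\|J\|_2^2$. We test $g$ against a centered function $T$.

Under $\rho$, the conditional law of $\s_i$ is proportional to $e^{\s_i(m_i+\theta d_i)}$. Let $w_i=e^{-\theta\s_id_i}$, so that $|w_i-1|\le C\delta p_i$. Then
\begin{equation}\label{score}
\rho(\s_i\phi_iw_i\,u)=0\qquad\text{if $u$ does not depend on $\s_i$.}
\end{equation}
Define $T=\sum_iX_i\phi_iw_i$. Any function $u$ is the sum of $\s_i\partial_iu$ and a function that does not depend on $\s_i$. So \eqref{score} gives
\begin{equation}\label{ibp}
\rho(Tu)=\sum_i\rho(\phi_iw_im_i\,\partial_iu),
\end{equation}
and in particular $\rho(T)=0$.

We first bound $\rho(Tg)$. By \eqref{p}, \eqref{d} and \eqref{ibp},
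\[
\rho(Tg)=-\delta\rho(Y)+O(\delta^2\rho(R)),\qquad Y=\sum_i\phi_im_i\psi_i .
\]
For $i\ne k$ let $m_i^{(k)}=m_i-A_{ik}\s_k$ and $\phi_i^{(k)}=\exp(-\s_im_i^{(k)})$. Neither depends on $\s_k$. Direct computation gives
\[
\psi_i=\sinh m_i+\sum_{k\ne i}\sinh(A_{ik})\,\s_k\phi_k^{(i)},\qquad \phi_i\phi_k^{(i)}=\phi_k\phi_i^{(k)} .
\]
Inserting $m_i=m_i^{(k)}+A_{ik}\s_k$ in the terms with two indices, we obtain
\[
Y=\sum_i\phi_im_i\sinh m_i+\sum_{i\ne k}A_{ik}\sinh(A_{ik})\,\phi_k\phi_i^{(k)}+\sum_k\s_k\phi_ky_k,
\]
where $y_k=\sum_{i\ne k}\sinh(A_{ik})\phi_i^{(k)}m_i^{(k)}$. Whatever the signs of the couplings, the first two sums add up to at least $e^{-2a}R$. The function $y_k$ does not depend on $\s_k$, and $|y_k|\le Cp_k$. By \eqref{score},
\[
|\rho(\s_k\phi_ky_k)|=|\rho(\s_k\phi_k(1-w_k)y_k)|\le C\delta\rho(p_k^2).
\]
Thus $\rho(Y)\ge(e^{-2a}-C\delta)\rho(R)$, and for $\delta_0$ small enough
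\begin{equation}\label{Tg}
\rho(Tg)\le-c\,\delta\rho(R).
\end{equation}

Next we bound $\rho(T^2)$. With $\gamma(X)=Xe^{-X}$, write
\[
T=\sum_k\gamma(X_k)+\sum_k\gamma(X_k)(w_k-1).
\]
Lemma \ref{loc} applies to the first sum. In the second, flipping $\s_i$ changes each of $\gamma(X_k)$ and $w_k$ by at most $C\Gamma_{ik}$. Moreover $|w_k-1|\le Cp_k$ before the flip and $|\gamma(X_k)|\le C(|m_k|+2|A_{ik}|)\le Cp_k$ after it, where $m_k$ and $p_k$ are evaluated before the flip. So the $k$-th term changes by at most $C\Gamma_{ik}p_k$, and $|\partial_iT|\le C(\Gamma p)_i$. By \eqref{ibp} and \eqref{p}, $\rho(T^2)\le C\rho(R)$.

Since $\rho(T)=0$, we have $\rho(Tg)^2\le\rho(T^2)\Var_\rho(g)$. Together with \eqref{Tg}, this proves \eqref{goal}.

\medskip\noindent
\emph{Part (ii).} Let $\nu\propto\pG e^u$ and $F=\nu/\pG$. Then $\Cov_i(F,\log F)$ equals the conditional mean of $F$ times
\[
\partial_iu\,[\tanh(m_i+\partial_iu)-\tanh m_i]\le(\partial_iu)^2 .
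\]
So \eqref{mlsi} implies
\begin{equation}\label{ent}
D(\nu\|\pG)\le\kappa\,\nu\Big(\sum_i(\partial_iu)^2\Big).
\end{equation}
Replacing $u$ by $\varepsilon u$ and letting $\varepsilon\to0$ gives $\Var_{\pG}(u)\le2\kappa\sum_i\pG((\partial_iu)^2)$. We apply this to each $m_j$, which has mean zero, and get $\pG(R)\le C\kappa\|J\|_2^2$.

Let $\Lambda(\lambda)=\log\pG(e^{\lambda R})$. Lemma \ref{loc} with $\gamma(X)=X^2$ gives $\sum_i(\partial_iR)^2\le C_2R$. Thus \eqref{ent} with $u=\lambda R$ yields $\lambda\Lambda'-\Lambda\le C_2\kappa\lambda^2\Lambda'$, that is, $(\Lambda/\lambda)'\le C_2\kappa\Lambda'$. Integrating from $0$ to $\lambda=1/(2C_2\kappa)$, we find $\Lambda(\lambda)\le2\lambda\pG(R)$.

Write $D=D(\pP\|\pG)$. The variational formula for relative entropy gives
\[
\pP(R)\le\frac{D+\Lambda(\lambda)}{\lambda}\le2C_2\kappa D+2\pG(R).
\]
On the other hand, \eqref{ent} with $u=g$, together with \eqref{d} and \eqref{p}, gives $D\le C\kappa\delta^2\pP(R)$. If $\kappa\delta\le\delta_0$ and $\delta_0$ is small, the two inequalities imply
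\[
D\le C\kappa\delta^2\pG(R)\le C\kappa^2\delta^2\|J\|_2^2 .
\]
We conclude by \eqref{tv}. \qed

\subsection{Correlation inequalities}

In this subsection a \emph{ferromagnet} is an Ising measure $\av{\cdot}$ on a finite set, with nonnegative pair couplings and no field. We use two classical facts.
\begin{itemize}
\item[-] Griffiths' inequalities \cite{Gi}: $\av{\s_x\s_y}\ge0$ and $\Cov(\s_x\s_y,\s_j\s_k)\ge0$.
\item[-] The Edwards--Sokal coupling \cite{Gr}: there is a random set of edges $\omega$ such that, given $\omega$, the spins are constant on its clusters and the clusters carry independent uniform signs. The law of $\omega$ is stochastically increasing in the couplings.
\end{itemize}
A \emph{form} is a function $L=\sum_kL_k\s_k$. Its \emph{mass} is $\sum_k|L_k|$. Inequalities between forms are meant coefficient by coefficient.

\begin{lemma}\label{fk}
Let $L\ge0$ be a form of mass at most $K$, and let $\gamma\in C^2[-K,K]$.
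\begin{itemize}
\item[(i)] In any ferromagnet, $(\min\gamma')\av{\s_xL}\le\av{\s_x\gamma(L)}\le(\max\gamma')\av{\s_xL}$.
\item[(ii)] Let $X=\s_iL$, and take $\|\gamma\|$ on $[-K,K]$. If the couplings of $\av{\cdot}$ are at least those of $\av{\cdot}'$, then
\[
|\av{\gamma(X)}-\av{\gamma(X)}'|\le\|\gamma\|\,\big(\av{X+X^2}-\av{X+X^2}'\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Given $\omega$ we have $L=\ell\s_x+L'$, with $\ell\ge0$ and $L'$ independent of $\s_x$. The conditional mean of $\s_x\gamma(L)$ is $\frac12E[\gamma(L'+\ell)-\gamma(L'-\ell)]$, and that of $\s_xL$ is $\ell$. Apply the mean value theorem.

(ii) Given $\omega$ we have $X=\ell_0+\sum_{r\ge1}\ell_r\epsilon_r$. Here $\ell_r\ge0$ is the mass of $L$ in the $r$-th cluster, cluster $0$ contains $i$, and the $\epsilon_r$ are independent uniform signs.

Merging two clusters $r,r'\ge1$ changes $E[\gamma(X)|\omega]$ by $E[\epsilon_r\epsilon_{r'}\gamma(X)|\omega]$, whose modulus is at most $\|\gamma\|\ell_r\ell_{r'}$. It raises $E[X+X^2|\omega]$ by $2\ell_r\ell_{r'}$. Merging cluster $r$ with cluster $0$ changes $E[\gamma(X)|\omega]$ by $E[\epsilon_r\gamma(X)|\omega]$, whose modulus is at most $\|\gamma\|\ell_r$. It raises $E[X+X^2|\omega]$ by $\ell_r(1+2\ell_0)$.

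Hence both functions $E[\,\|\gamma\|(X+X^2)\pm\gamma(X)\,|\,\omega]$ are increasing in $\omega$, and stochastic monotonicity gives the claim.
\end{proof}

The next two lemmas use duplicated variables. Let $\s,\s'$ be independent samples of a ferromagnet and $S=\{k:\s_k=\s_k'\}$. Given $S$, the restrictions of $\s$ to $S$ and to $S^c$ are independent ferromagnets $\av{\cdot}_S$ and $\av{\cdot}_{S^c}$, with doubled couplings. A prime denotes evaluation at $\s'$. For a form $L$, let $L_+$ and $L_-$ be its parts on $S$ and on $S^c$, so that $L=L_++L_-$ and $L'=L_+-L_-$. For $F=\s_x\s_y$, the difference $F-F'$ equals $2F$ if $S$ contains exactly one of $x,y$, and $0$ otherwise. Recall also that $\Cov(F,u)=\frac12E[(F-F')(u-u')]$.

\begin{lemma}\label{cosh}
Let $\av{\cdot}_0$ be a ferromagnet and $F=\s_x\s_y$. For a form $M$ put $[F]_M=\av{F\cosh M}_0/\av{\cosh M}_0$. If $-M\le N\le M$ and $M$ has mass at most $K$, then
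\[
[F]_M-[F]_N\asymp\Cov_0(F,M^2-N^2),
\]
with constants depending only on $K$.
\end{lemma}

\begin{proof}
The forms $P=M+N$ and $Q=M-N$ are nonnegative, with mass at most $2K$. The addition formulas give
\[
\cosh M\cosh N'-\cosh M'\cosh N=\sinh P_+\sinh Q_-+\sinh Q_+\sinh P_- .
\]
Therefore
\[
[F]_M-[F]_N=\frac{E[(F-F')(\sinh P_+\sinh Q_-+\sinh Q_+\sinh P_-)]}{2\av{\cosh M}_0\av{\cosh N}_0},
\]
while
\[
\Cov_0(F,PQ)=E[(F-F')(P_+Q_-+Q_+P_-)].
\]
Condition on $S$, say with $x\in S$ and $y\notin S$. Then
\[
E[F\sinh P_+\sinh Q_-\,|\,S]=\av{\s_x\sinh P_+}_S\,\av{\s_y\sinh Q_-}_{S^c}.
\]
By Lemma \ref{fk}(i), this lies between $1$ and $\cosh^2(2K)$ times the nonnegative number $\av{\s_xP_+}_S\av{\s_yQ_-}_{S^c}$. The other terms are treated in the same way. The denominator lies between $2$ and $2\cosh^2K$.
\end{proof}

\begin{lemma}\label{xi}
Let $J_{ij}\ge0$ and $\Xi=\sum_i(X_i+X_i^2)$. For $1/2\le\beta\le1$,
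\[
\frac{d}{d\beta}\pi_\beta(\Xi)\le C\Var_{\pi_\beta}(H).
\]
\end{lemma}

\begin{proof}
The derivative is $\Cov_{\pi_\beta}(-H,\Xi)$. The function $-H=\frac12\sum_iX_i$ is a nonnegative combination of products $F=\s_x\s_y$. So it is enough to show that
\[
\Cov_{\pi_\beta}(F,m_i^2)\le C\Cov_{\pi_\beta}(F,X_i).
\]
Duplicate $\pi_\beta$ and write $m=m_i$. Condition on $S$, say with $i,x\in S$ and $y\notin S$; the other cases with $F\ne F'$ are symmetric. Then $m^2-m'^2=4m_+m_-$ and $X_i-X_i'=2\s_im_-$. After factoring out $\av{\s_ym_-}_{S^c}\ge0$, it remains to check that
\[
\av{\s_xm_+}_S\le C\av{\s_x\s_i}_S .
\]
This is clear if $x=i$. If $x\ne i$, then $\av{\s_x\s_i}_S=\av{\s_x\tanh(2\beta m_+)}_S$, and we apply Lemma \ref{fk}(i).
\end{proof}

\subsection{Comparison with a change of temperature}

Let $J_{ij}\ge0$. For $0\le t\le1$ and $s>0$, define the probability measure $\nu_{t,s}\propto e^{-(1+t)H}f_s$. Thus $\nu_{0,\delta}=\pP$. The following proposition is the main step.

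\begin{proposition}\label{sand}
There are $0<c_0\le C_0$ such that, for all $0<s\le\delta_0$, $0\le t\le1$ and $x,y\in V$,
\[
\pi_{1+t-C_0s}(\s_x\s_y)\le\nu_{t,s}(\s_x\s_y)\le\pi_{1+t-c_0s}(\s_x\s_y).
\]
\end{proposition}

\begin{proof}
Assume $x\ne y$. The measure $\nu_{t,s}$ is the $\s$-marginal of a ferromagnet with two vertices $i,i'$ for each site, carrying the spins $\s_i$ and $\tau_i$. Its couplings are $J_{ij}$ on the edge $i'j$, $2tJ_{ij}$ on the edge $ij$, and $-\frac12\log s$ on the edge $ii'$.

Attach new vertices $\hat x$ to $x$ and $\hat y$ to $y$, each by an edge of coupling $1$, and put $F=\s_{\hat x}\s_{\hat y}$. In every system considered below $\av{F}=\tanh^2(1)\av{\s_x\s_y}$, so it is enough to follow $\av{F}$.

Order $V$. At step $i$ we identify $i'$ with $i$ and lower some of the couplings at $i'$. Parallel edges keep their original names. Before step $i$, let $\av{\cdot}_0$ be the ferromagnet obtained by deleting $i$ and $i'$. Let $U$ and $W$ be the fields that the remaining spins exert on $\s_i$ and on $\tau_i$. They are nonnegative forms of mass at most $C$. The couplings at $i'$ have not yet been changed, so $W=\sum_jJ_{ij}\s_j$.

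Summing over $\s_i$ and $\tau_i$ produces a weight proportional to $\cosh(U+W)+s\cosh(U-W)$. The current mean of $F$ is therefore
\[
\av{F}_{\rm old}=(1-\vartheta)[F]_{U+W}+\vartheta[F]_{U-W},\qquad \vartheta\asymp s .
\]
By Lemma \ref{cosh},
\begin{equation}\label{old}
[F]_{U+W}-\av{F}_{\rm old}\asymp s\Cov_0(F,UW).
\end{equation}
Now identify $i'$ with $i$ and replace $W$ by $W-\varepsilon L$, where $0\le L\le W$ and $0\le\varepsilon\le1$. The new mean of $F$ is $\av{F}_{\rm new}=[F]_{U+W-\varepsilon L}$. By Lemma \ref{cosh} and Griffiths' inequalities,
\begin{equation}\label{new}
[F]_{U+W}-\av{F}_{\rm new}\asymp\varepsilon\Cov_0\big(F,L(2U+2W-\varepsilon L)\big)\asymp\varepsilon\Cov_0\big(F,L(U+W)\big).
\end{equation}

For the lower bound, take $L=W$ and $\varepsilon=C_0s$ at each step. Since $\Cov_0(F,W(U+W))\ge\Cov_0(F,UW)$, the relations \eqref{old} and \eqref{new} give $\av{F}_{\rm new}\le\av{F}_{\rm old}$ if $C_0$ is large. We then choose $\delta_0$ so that $C_0\delta_0\le1/4$. After the last step, each coupling on an edge $i'j$ has been multiplied once by $1-\varepsilon$. The resulting measure is $\pi_{1+t-\varepsilon}$.

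For the upper bound, take $L=\sum_{j<i}J_{ij}\s_j$ and $\varepsilon=2c_0s$ at each step. For $j<i$ the vertex $j'$ has already been identified with $j$. The edge $j'i$ still has coupling $J_{ij}$, because step $j$ lowered only the edges $j'k$ with $k<j$. Hence $L\le U$ as well as $L\le W$, and
\[
\Cov_0\big(F,L(U+W)\big)\le2\Cov_0(F,UW).
\]
So $\av{F}_{\rm new}\ge\av{F}_{\rm old}$ if $c_0$ is small. After the last step, exactly one of the edges $i'j$ and $j'i$ has been lowered for each pair $\{i,j\}$. The resulting measure is $\pi_{1+t-\varepsilon/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{t2} and Corollary \ref{cor}}

\emph{Lower bound.} Let $t=c_0\delta/2$. By the Cauchy--Schwarz inequality,
\[
e^{-2\B(\pP,\pG)}\le\pP(e^{-tH})\,\pG(e^{tH}).
\]
The last factor equals $Z_{1-t}/Z_1$. By Proposition \ref{sand},
\[
\log\pP(e^{-tH})=\int_0^t\nu_{r,\delta}(-H)\,dr\le\int_0^t\pi_{1+r-2t}(-H)\,dr=\log\frac{Z_{1-t}}{Z_{1-2t}} .
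\]
Hence
\[
e^{-2\B(\pP,\pG)}\le\frac{Z_{1-t}^2}{Z_1Z_{1-2t}}=e^{-2b(c_0\delta)} .
\]

\emph{Upper bound.} Write $\nu_s=\nu_{0,s}$ and
\[
\Phi_s=\frac{d}{ds}\log f_s=\sum_i\gamma_s(X_i),\qquad \gamma_s(X)=\frac{e^{-X}}{1+se^{-X}},\qquad \|\gamma_s\|\le C .
\]
Since $\frac{d}{ds}\log\pG(f_s)=\nu_s(\Phi_s)$, we have
\[
D(\pP\|\pG)=\nu_\delta(\log f_\delta)-\log\pG(f_\delta)=\int_0^\delta\big(\nu_\delta(\Phi_s)-\nu_s(\Phi_s)\big)\,ds .
\]
For $s\le\delta$, the two-layer ferromagnet of $\nu_s$ has larger couplings than that of $\nu_\delta$. Also, $\Xi$ is a constant plus a nonnegative combination of products of two spins. Lemma \ref{fk}(ii), Proposition \ref{sand} and Lemma \ref{xi} give in turn
\begin{align*}
\nu_\delta(\Phi_s)-\nu_s(\Phi_s)&\le C\big(\nu_s(\Xi)-\nu_\delta(\Xi)\big)\le C\big(\pi_{1-c_0s}(\Xi)-\pi_{1-C_0\delta}(\Xi)\big)\\
&\le C\int_{c_0s}^{C_0\delta}\Var_{\pi_{1-r}}(H)\,dr .
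\end{align*}
Integrating over $s$ and using \eqref{b},
\[
D(\pP\|\pG)\le\frac{C}{c_0}\int_0^{C_0\delta}r\Var_{\pi_{1-r}}(H)\,dr\le\frac{2C}{c_0}\,b(2C_0\delta).
\]
Theorem \ref{t2} follows from \eqref{tv} and the monotonicity of $b$, after decreasing $\delta_0$ if necessary. \qed

\medskip\noindent
\emph{Proof of Corollary \ref{cor}.} Put $t=C_1\delta\le1/2$. By \eqref{tv}, \eqref{b} and Theorem \ref{t2},
\begin{equation}\label{win}
\|\pP-\pG\|_{TV}^2\le Ct\int_0^t\Var_{\pi_{1-r}}(H)\,dr .
\end{equation}

(i) Apply \eqref{win} to $\beta J$, which satisfies \eqref{sum}, and integrate over $\beta$. For $r\le1/2$,
\[
\int_0^1\beta^2\Var_{\pi_{\beta(1-r)}}(H)\,d\beta\le2\int_0^1\Var_{\pi_\beta}(H)\,d\beta=2\pi_1(-H)\le2\bar J|V| .
\]

(ii) Lebowitz' inequality \cite{Le74} states that, in a ferromagnet,
\[
\Cov(\s_i\s_j,\s_k\s_l)\le\av{\s_i\s_k}\av{\s_j\s_l}+\av{\s_i\s_l}\av{\s_j\s_k}.
\]
Correlations increase with $\beta$, so $\Var_{\pi_\beta}(H)\le2\tr(JGJG)$ for $\beta\le1$. Insert this in \eqref{win}.

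(iii) By \eqref{b}, $b(r)$ is of exact order $r^2v_V$ for $r\le\min(1/2,v_V^{-1/2})$. Since $b$ is nondecreasing, the claim follows from Theorem \ref{t2}.

(iv) The convex functions $P_V(\beta)=|V|^{-1}\log Z_\beta$ converge to the pressure $P$. For a summable, irreducible, translation invariant ferromagnet on $\Z^d$, $P$ is differentiable at every $\beta$ \cite[Corollary 2]{Ra}. Hence $P_V'(\beta_V)\to P'(1)$ whenever $\beta_V\to1$. The right side of \eqref{win} equals $Ct|V|\,(P_V'(1)-P_V'(1-t))$. It tends to $0$ if $\delta=\lambda/|V|$ with $\lambda$ fixed, and so also if $\lambda\to\infty$ slowly enough. \qed

\section{A frustrated model}

Here we prove Theorem \ref{t3}. The model consists of two ordered magnets joined by two channels whose effects cancel exactly under $\pG$, but not under $\pP$. In this section constants may depend on $\beta$.

\subsection{The Gibbs measure}

To each $z$ in a square $\Lambda\subset\Z^2$ we attach a cell of five spins $s_z,t_z,u_z,v_z,w_z$, placed at the sites $(5z_1+k,z_2)$, $0\le k\le4$. Thus $V$ is a rectangle and $|V|=5|\Lambda|$. The interaction $\beta J$ is the one with Hamiltonian
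\[
-\beta\sum_{\langle z,z'\rangle}(s_zs_{z'}+t_zt_{z'})-\beta\sum_z\big[u_z(s_z+t_z+w_z)+v_z(s_z-t_z)\big],
\]
where the first sum is over nearest neighbor pairs in $\Lambda$. It is periodic and has finite range. We drop the subscript $\beta J$ from the measures.

Summing over $u_z,v_z,w_z$ gives
\[
8\cosh\beta\,\cosh(\beta(s_z+t_z))\,\cosh(\beta(s_z-t_z))=8\cosh\beta\cosh2\beta ,
\]
which does not depend on $s_z,t_z$. Under $\pG$, therefore, $s$ and $t$ are independent nearest neighbor Ising models with free boundary conditions.

For $\beta\ge1$ their random-cluster measures dominate bond percolation with parameter $\tanh\beta>1/2$ \cite{Gr}. This percolation is supercritical, so with probability bounded below it has a cluster occupying a positive fraction of $\Lambda$. The overlap $Q=|\Lambda|^{-1}\sum_zs_zt_z$ then satisfies
\[
\pG(Q^2)=|\Lambda|^{-2}\sum_{z,z'}\pG(s_zs_{z'})^2\ge\Big(|\Lambda|^{-2}\sum_{z,z'}\pG(s_zs_{z'})\Big)^2\ge c .
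\]
Since $|Q|\le1$ and the law of $Q$ is symmetric, there is $\eta>0$, independent of $\Lambda$, such that
\begin{equation}\label{lro}
\alpha:=\pG(Q\ge\eta)=\pG(Q\le-\eta)\ge\eta .
\end{equation}

\subsection{Distance between $\pP$ and $\pG$}

Under $\pG$, given $s$ and $t$, the triples $(u_z,v_z,w_z)$ are independent. The five functions $\phi_i$ of cell $z$ involve only $s$, $t$ and the triple at $z$. By \eqref{f}, the marginal of $\pP$ on $(s,t)$ is therefore
\[
\pP(s,t)\propto\pG(s,t)\prod_z\Big(1+\delta\sum_{i\in\text{cell }z}\pG(\phi_i\,|\,s,t)+O(\delta^2)\Big).
\]
Multiplying the Gibbs weight by $\phi_i$ erases the bonds at $i$. So the conditional means of $\phi_i$ at the spins $u_z$, $v_z$, $w_z$, $s_z$ are, respectively,
\[
\frac1{\cosh\beta\,\cosh(\beta(s_z+t_z))},\quad\frac1{\cosh(\beta(s_z-t_z))},\quad\frac1{\cosh\beta},\quad\frac{\cosh^2\beta}{\cosh2\beta}\,e^{-\beta s_z\sum_{z'\sim z}s_{z'}} .
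\]
The mean at $t_z$ is the last expression with $t$ in place of $s$. Only the first two means change under $t\mapsto-t$. Their sum for $s_zt_z=1$ exceeds their sum for $s_zt_z=-1$ by
\[
\lambda=\Big(1-\frac1{\cosh\beta}\Big)\Big(1-\frac1{\cosh2\beta}\Big)>0 .
\]
Since $\pG(s,t)=\pG(s,-t)$, we obtain, uniformly in $s$ and $t$,
\[
\log\frac{\pP(s,t)}{\pP(s,-t)}=\lambda\delta|\Lambda|\,Q+O(\delta^2|\Lambda|).
\]
For small $\delta$ it follows that $\pP(Q\le-\eta)\le e^{-r}\pP(Q\ge\eta)$, with $r=\lambda\eta\delta|\Lambda|/2$. Writing $\varepsilon=\|\pP-\pG\|_{TV}$ and using \eqref{lro}, we get $\alpha-\varepsilon\le e^{-r}(\alpha+\varepsilon)$. Hence
\[
\|\pP-\pG\|_{TV}\ge\eta\tanh(r/2)=\eta\tanh\Big(\frac{\lambda\eta}{20}\,\delta|V|\Big).
\]
So convergence forces $\delta|V|\to0$. The converse follows from $1\le f_\delta\le e^{C\delta|V|}$. \qed

\end{document}
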